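\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}

\title[Rigidity of embedded minimal Lagrangians]
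{Sharp rigidity of embedded minimal Lagrangians in $(\Sp^2)^n$
and other Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42; Secondary 53D12, 53D40, 53C24}
\keywords{Minimal Lagrangian submanifolds, K\"ahler--Einstein manifolds,
Clifford torus, two-point function, spectral invariant}

\begin{document}

\begin{abstract}
We prove that a closed connected embedded minimal Lagrangian in a
K\"ahler--Einstein product $\Sp^2\times Y$ splits off a great circle,
unless its projection to $\Sp^2$ meets every closed cap of radius
$\pi/3$. The constant is sharp, and the dimension and topology are
arbitrary. In every centrally symmetric toric Fano manifold, we show
that the central torus is, up to congruence, the only such Lagrangian
that lies over half the open moment polytope, is almost calibrated,
or is a graph. The proof replaces the maximum of a two-point function
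by a Floer spectral invariant.
\end{abstract}

\maketitle

\section{Introduction}

Embeddedness can single out one minimal submanifold from a large
family of immersed ones. Brendle \cite{Brendle} showed this for tori
in the three-sphere. Luo, Ma and Yin recently found the Lagrangian
counterpart, which is the orientable case of a conjecture of
Oh \cite{Oh94}.

\begin{theorem}[Luo--Ma--Yin \cite{LMY}]\label{thm:LMY}
Up to congruence, the Clifford torus is the only embedded minimal
Lagrangian torus in $\CP^2$.
\end{theorem}

Their proof applies the maximum principle to a function of two points
of the surface. At a critical pair, the Lagrangian angle determines
the relative position of the two tangent planes. In dimension three
or more it determines only a sum of angles, so the argument does not
carry over. In this paper, we use Floer homology to select a pair at
which these angles all have the same sign. This leads to rigidity
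theorems in every dimension.

Floer theory was brought to uniqueness questions by Thomas and Yau
\cite{TY}, who compared the degree of an intersection point of two
special Lagrangians with their phases; see also \cite{IJO,AI}.
Those results concern Calabi--Yau manifolds. With positive Ricci
curvature, the phase difference at an intersection point is its
symplectic action, and the comparison gives no contradiction. Two
great circles in $\Sp^2$ show that it cannot. Minimal Lagrangian
surfaces in $\Sp^2\times\Sp^2$ were studied by Castro and Urbano
\cite{CU}, who found an embedded Klein bottle among them.

Throughout, $X$ is a compact K\"ahler--Einstein manifold of complex
dimension $n$ with $\Ric=g$, and $\Sp^2\subset\R^3$ is the unit sphere.
Lagrangians are closed and connected, but need not be orientable.

\begin{theorem}\label{thm:split}
Let $L$ be an embedded minimal Lagrangian in $X=\Sp^2\times Y$.
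Suppose that its projection to $\Sp^2$ misses a closed cap of radius
$\pi/3$. Then $L$ is the product of a great circle and an embedded
minimal Lagrangian in $Y$.
\end{theorem}

The projection of the Castro--Urbano Klein bottle misses an open cap
of radius $\pi/3$, so the constant is sharp for every $n\geq2$
(Remark~\ref{rem:sharp}). There is no assumption on the topology,
volume, curvature or Hamiltonian isotopy class of $L$, or on its
Floer homology.

Theorem~\ref{thm:split} is a case of a symmetry theorem. Let $g_t$,
$t\in\R/2\pi\Z$, be a nontrivial action on $X$ by holomorphic
isometries, and let $h$ be its Hamiltonian of mean zero. We call the
action \emph{short} if $|h|\leq1$ on $X$. Equivalently, $h$ attains its
minimum and maximum along divisors whose normal lines are rotated with
unit speed. The fiber rotations of the K\"ahler--Einstein
$\CP^1$-bundles of Koiso and Sakane \cite{KS} are examples.

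\begin{theorem}\label{thm:main}
Let $X$ carry a short circle action, and let $L\subset X$ be an
embedded minimal Lagrangian on which $h<1/2$. Then one of the
following holds.
\begin{enumerate}
\item $h=0$ on $L$, and $L$ is invariant under the action.
\item $X=\Sp^2\times Y$, $h$ is a height function on $\Sp^2$, and $L$
is the product of a great circle and an embedded minimal Lagrangian
in $Y$.
\end{enumerate}
\end{theorem}

Now let $X$ be toric, with moment map $p$ of mean zero and moment
polytope $P$. The \emph{central torus} $T_0=p^{-1}(0)$ is minimal and
plays the role of the Clifford torus. The toric Fano manifolds with
$P=-P$ are the products of copies of $\CP^1$ and of the del Pezzo
varieties of \cite{VK}, the first of which is $\CP^2$ blown up at three
points. They are all K\"ahler--Einstein \cite{WZ}.

A Lagrangian in the open orbit $(\C^*)^n$ is \emph{almost calibrated}
if its angle with respect to $d\log z_1\wedge\dots\wedge d\log z_n$
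has a real lift of oscillation less than $\pi$. It is a \emph{graph}
if $(\arg z_1,\dots,\arg z_n)$ maps it diffeomorphically onto $T^n$.

\begin{theorem}\label{thm:toric}
Let $X$ be toric with $P=-P$, for instance $X=(\Sp^2)^n$. Let
$L\subset X$ be an embedded minimal Lagrangian. Suppose that
$p(L)\subset\frac12\operatorname{int}P$, or that $L$ is almost
calibrated, or that $L$ is a graph. Then $L$ is the image of $T_0$
under rotations of the $\Sp^2$ factors of $X$. If there are no such
factors, then $L=T_0$.
\end{theorem}

These results do not decide whether Theorem~\ref{thm:LMY} holds in
$\CP^n$ for $n\geq3$, because $\CP^n$ has no short circle action.
In projective space we obtain only the conditional statement of
Corollary~\ref{cor:CP}. Nor do we decide whether the three alternative
hypotheses of Theorem~\ref{thm:toric} can be dropped for tori.

To explain the proof, suppose first that $L$ is the graph of $df$ over
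$T^n$ and that $g_t$ is translation by $t\xi$. The quantity to study is
the two-point maximum
\[
 c(t)=\max_{q\in T^n}\bigl(f(q)-f(q-t\xi)\bigr),
\]
as in the modulus of continuity method of Andrews and Clutterbuck
\cite{AC}. For general $L$, we replace it by the action of the
fundamental class in a Floer complex of $(L,g_tL)$. This is a version
of the spectral invariants of \cite{LZ}, defined below the bubbling
threshold as in \cite{Chekanov,Oh97}. Spectral invariants were also
treated as functions on the isometry group in \cite{LMY2}, for a
different purpose.

Minimality excludes generators of degree $n+1$ and action less than
$\pi$. For this reason $c$ behaves like a maximum rather than a
minimax. We deduce the sharp inequality
\[
 y''+\tfrac14y\geq0,\qquad y=\sin(c/2),
\]
in the viscosity sense. Embeddedness gives $y(0)=y(2\pi)=0$. Since
$1/4$ is the first Dirichlet eigenvalue of $[0,2\pi]$, equality must
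hold, and the equality case gives the theorems.

Section~\ref{sec:angles} relates actions to angles and proves a
gradient estimate for $h$. Section~\ref{sec:inequality} constructs
$c$ and computes it. The theorems are proved in
Section~\ref{sec:proofs}.

\section{Circle actions and Lagrangian angles}\label{sec:angles}

We write $\omega(U,V)=g(JU,V)$ and $\Delta=\operatorname{div}\nabla$.
The Hamiltonian vector field of $H$ is $J\nabla H$. The generator
$K=J\nabla h$ of the circle action is a holomorphic Killing field.
Hence $\Hess h$ is $J$-invariant, and $\Ric=g$ gives $\Delta h=-2h$.
For every Lagrangian plane $\Lambda$ and every minimal Lagrangian $L$,
it follows that
\begin{equation}\label{eq:trace}
 \tr_\Lambda\Hess h=-h,\qquad \Delta_Lh=-h.
\end{equation}
Einstein metrics, their Killing fields and their minimal submanifolds
are real analytic. We use this freely.

\begin{lemma}\label{lem:gradient}
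A short circle action satisfies $|K|^2\leq1-h^2$. If equality holds at
a point where $|h|<1$, then $X=\Sp^2\times Y$ and $h$ is a height
function on $\Sp^2$.
\end{lemma}

\begin{proof}
Put $Q=|\nabla h|^2$. Bochner's formula gives
$\frac12\Delta Q=|\Hess h|^2-Q$. Where $Q>0$, we retain only the two
directions $\nabla h$ and $J\nabla h$ to get
\begin{equation}\label{eq:kato}
 |\Hess h|^2\geq\frac{2|\Hess h(\nabla h,\cdot)|^2}{Q}
 =\frac{|\nabla Q|^2}{2Q}.
\end{equation}
Thus $\Delta\log Q\geq-2$. For $R\geq1$, put $w=R^2-h^2$ and
$\rho=Q/w$. Since $\Delta\log w=(4h^2-2Q)/w-4h^2Q/w^2$, we obtain
\begin{equation}\label{eq:rho}
 \Delta\log\rho\geq(\rho-1)\left(2+\frac{4h^2}{w}\right).
\end{equation}
For $R>1$, evaluation at a maximum of $\rho$ gives $\rho\leq1$.
Letting $R\to1$ proves the estimate.

Suppose now that $R=1$ and that $\rho=1$ at a point where $|h|<1$.
Since $\rho-1\geq\log\rho$, the strong maximum principle gives
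$\rho=1$ nearby. Equality then holds there in \eqref{eq:rho} and
\eqref{eq:kato}. Therefore $\Hess h$ vanishes on the orthogonal
complement of $V=\operatorname{span}(\nabla h,J\nabla h)$, and all
covariant derivatives of $\nabla h$ and $J\nabla h$ lie in $V$.
So $V$ is locally parallel.

The Fano manifold $X$ is simply connected and analytic, so its
holonomy group equals its local holonomy group
\cite[Chapter~II, \S10]{KN}. By de Rham's theorem, $V$ is tangent to
a global K\"ahler factor, which has curvature one. By analyticity,
$h$ is a function on this factor. It satisfies $\Delta h=-2h$ and
$|\nabla h|^2+h^2=1$, so it is a height function.
\end{proof}

Let $L$ be an embedded minimal Lagrangian, and let
$H=(H_s)_{0\leq s\leq1}$ be a Hamiltonian with flow $\phi_H^s$.
A \emph{chord} is a flow line $\gamma:[0,1]\to X$ with both ends on
$L$. A \emph{cap} is a disk $u$ whose oriented boundary is $\gamma$
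followed by a path in $L$. The action of the capped chord is
\[
 \A=\int_0^1H_s(\gamma(s))\,ds-\int u^*\omega.
\]
Put $\Lambda_s=d\phi_H^s(T_{\gamma(0)}L)$ and $x=\gamma(1)$.
The chord is \emph{transverse} if $\Lambda_1\cap T_xL=0$. In that case
there are an orthonormal basis $e_1,\dots,e_n$ of $T_xL$ and angles
$\alpha_j\in(0,\pi)$ such that
\begin{equation}\label{eq:angles}
 \Lambda_1=\operatorname{span}_\R
 \bigl(e^{-i\alpha_1}e_1,\dots,e^{-i\alpha_n}e_n\bigr).
\end{equation}
Form a loop of Lagrangian planes over $\partial u$ as follows: run
through $\Lambda_s$, rotate the $j$th line in \eqref{eq:angles} by
$+\alpha_j$, and return along $TL$. If $\mu$ is the Maslov index of this
loop, we set $\ind=n-\mu$. This is the usual homological Floer grading,
which for a small Morse function on $L$ is the Morse index.

\begin{lemma}\label{lem:angle}
Every transverse capped chord satisfies
\begin{equation}\label{eq:angle-action}
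 \sum_{j=1}^n\alpha_j=\pi(n-\ind)+\A-E,\qquad
 E=\int_0^1\bigl(H_s+\tr_{\Lambda_s}\Hess H_s\bigr)(\gamma(s))\,ds.
\end{equation}
If $H=th$ near the chord, then $E=0$. The symplectic area of a disk
with boundary on $L$ is $\pi$ times its Maslov index.
\end{lemma}

\begin{proof}
We measure the rotation of a path of Lagrangian planes by the argument
of the complex determinant of an orthonormal basis, first with respect
to a parallel unitary frame. The planes $\Lambda_s$ rotate at the rate
$\tr_{\Lambda_s}\Hess H_s$. Along a path in $L$ with velocity $U$, the
planes $TL$ rotate at the rate $g(\vec H,JU)=0$, where $\vec H$ is the
mean curvature vector.

The Maslov index is computed in a frame that extends over $u$. Changing
to such a frame adds the integral over $u$ of the Ricci form, which is
$\omega$. Hence
\[
 \pi\mu=\int_0^1\tr_{\Lambda_s}\Hess H_s\,ds
 +\sum_j\alpha_j+\int u^*\omega.
\]
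This is \eqref{eq:angle-action}. The second assertion follows from
\eqref{eq:trace}. The third is the same computation without the chord.
\end{proof}

In particular, caps of equal area give equal indices. We identify such
caps from now on.

Consider a smooth family of Hamiltonians $H^t$. The isotopy
$t\mapsto\phi^1_{H^t}$ is generated by the functions $G_t$ defined by
\[
 G_t\circ\phi^1_{H^t}=\int_0^1(\partial_tH^t_s)\circ\phi^s_{H^t}\,ds.
\]
For $H^t=th$ we have $G_t=h$.

\begin{lemma}\label{lem:variation}
Let $\A(t)$ be the action of a smooth family of transverse capped
chords of $H^t$, with endpoints $x(t)$. Write
$J\nabla G_t=\sum\zeta_je_j$ at $x(t)$, with $\zeta_j\in\C$ and $e_j$
as in \eqref{eq:angles}. Then
\[
 \A'=G_t(x(t)),\qquad
 \A''\geq(\partial_tG_t)(x(t))
 -\frac12\sum_j|\zeta_j|^2\tan\frac{\alpha_j}2.
\]
\end{lemma}

\begin{proof}
Chords are critical points of the action, so only the explicit
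dependence of $H^t$ on $t$ contributes to $\A'$. This gives the first
formula, and hence $\A''=\partial_tG_t+dG_t(\dot x)$.

Write $\dot x=\sum\dot x_je_j$, with $\dot x_j\in\R$. Since $x(t)$ lies
on $\phi^1_{H^t}(L)$, the vector $\dot x-J\nabla G_t$ lies in
$\Lambda_1$. If $\zeta_j=r_je^{i\beta_j}$, this says that
$\dot x_j=r_j\sin(\alpha_j+\beta_j)/\sin\alpha_j$. Therefore
\[
 dG_t(\dot x)=\sum_j\dot x_jr_j\sin\beta_j
 =\sum_jr_j^2\,
 \frac{\cos\alpha_j-\cos(\alpha_j+2\beta_j)}{2\sin\alpha_j}
 \geq-\frac12\sum_jr_j^2\tan\frac{\alpha_j}2.\qedhere
\]
\end{proof}

Finally, suppose that $X$ is toric. On the open orbit, write
$\log z_j=\tau_j+iq_j$. There is a convex function $\varphi(\tau)$ with
\[
 p=\nabla\varphi,\qquad \omega=\sum dp_j\wedge dq_j,\qquad
 \det D^2\varphi=e^{-2\varphi};
\]
see \cite{WZ}. Thus the open orbit is the subset
$T^n\times\operatorname{int}P$ of $T^*T^n$. The form
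$e^{-\varphi}\,d\log z_1\wedge\dots\wedge d\log z_n$ has constant length
and connection form $i\sum p_j\,dq_j$. Consequently the angle $\theta$
of a minimal Lagrangian $L$ in the open orbit satisfies
\begin{equation}\label{eq:theta}
 d\theta=\sum p_j\,dq_j\quad\text{on }L.
\end{equation}
If $\theta$ has a real lift, then $L$ is exact in $T^*T^n$. If moreover
$h=\ip{p}{\xi}$, Stokes' theorem shows that a chord of $th$ with a cap
in the open orbit has action
\begin{equation}\label{eq:exact-action}
 \A=\theta(\gamma(1))-\theta(\gamma(0)).
\end{equation}

\section{A sharp inequality for the action}\label{sec:inequality}

Fix a short circle action and an embedded minimal Lagrangian $L$,
and put $m=\max_Lh$. By \eqref{eq:trace}, $h$ has mean zero on $L$, so
$m\geq0$. We treat two situations together.
\begin{enumerate}
\item[(A)] $m<1/2$.
\item[(B)] $X$ is toric, $h=\ip{p}{\xi}$, and $L$ lies in the open
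orbit. The angle $\theta$ has a real lift, and
$|\theta(g_tx)-\theta(x)|<\pi$ whenever $x$ and $g_tx$ lie in $L$.
\end{enumerate}
In case (B), the field $K$ has no zeros on $L$, so $m<1$ by
Lemma~\ref{lem:gradient}.

We recall the Floer theory that is needed, with coefficients in $\Z/2$.
In case (A) we work in $X$, with an interval $I=(a,b]$ of length less
than $\pi$. In case (B) we work in $T^*T^n$, with any bounded interval
$I=(a,b]$ and with Hamiltonians that are constant outside a compact set.
There we use only chords that admit caps. The chords below lie in the
open orbit, and their caps can be retracted into it, so
Lemma~\ref{lem:angle} applies to them.

Call $H$ \emph{nondegenerate} if all its chords are transverse. For such
$H$ and a generic compatible almost complex structure, the capped chords
with action in $I$ generate a complex $CF^I(H)$ graded by the index.
No bubbling occurs in its construction. In case (A), the strips have
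energy less than $\pi$, whereas disks and spheres have area in $\pi\Z$.
In case (B), $L$ is exact. We use two standard properties; see
\cite{Chekanov,Oh97} for the construction and (F1), and
\cite{Floer,Oh96} for (F2).
\begin{enumerate}
\item[(F1)] If $H\geq H'$, there is a continuation map
$CF^I(H)\to CF^I(H')$. It counts strips whose energy is at most the drop
in action, and so does not increase the action. The induced maps in
homology are independent of choices and compatible with composition.
If $H'=H-\varepsilon$ with $\varepsilon$ constant, each generator is
sent to itself, or to zero if its action leaves $I$.
\item[(F2)] For a function $f$ on $L$, let $\tilde f$ be its pullback to
a fixed Weinstein neighborhood, multiplied by a fixed cutoff. If $f$ is
a $C^2$-small Morse function, the chords of $\tilde f$ with action near
zero form the Morse complex of $f$, filtered by critical values.
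Continuation between two such complexes preserves the fundamental class.
\end{enumerate}

Choose a function $\hat h$ that equals $h$ near $\bigcup_tg_tL$, and
constants with
\[
 a<0,\qquad 2\pi\max\hat h<C<b.
\]
In case (B), we take $\hat h$ compactly supported. In case (A), we take
$\max\hat h<1/2$, which allows us to require $b-a<\pi$. Let
$H_*=C+\tilde f_0$, where $f_0$ is a small Morse function. By (F2), the
homology of $CF^I(H_*)$ contains the fundamental class $[L]$ in
degree $n$.

Let $\mathcal H$ be the set of Hamiltonians $H$ such that
$\sup_s\|H_s-t\hat h\|_{C^2}<\delta$ for some $t\in[0,2\pi]$. If
$\delta>0$ and $\varepsilon_0\in(0,-a)$ are small, there is $b_1<\pi$
with the following property. Each $H\in\mathcal H$ satisfies
$H\leq H_*$, and its capped chords with action in
$(a,b+\varepsilon_0]$ satisfy
\begin{equation}\label{eq:below}
 \A\leq b_1,\qquad |E|<\pi-b_1.
\end{equation}
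Indeed, $E\to0$ uniformly as $\delta\to0$. The bound on $\A$ follows from
$b<\pi$ in case (A), and from \eqref{eq:exact-action} and compactness in
case (B).

By \eqref{eq:angle-action} and \eqref{eq:below}, the transverse chords
in this range have index at most $n$. Hence \emph{a homology class of
degree $n$ contains exactly one cycle}. For nondegenerate
$H\in\mathcal H$, let $e(H)\in CF^I(H)$ be the cycle representing the
image of $[L]$ under continuation from $H_*$. Define
\[
 c(H)=\max\bigl(\{0\}\cup
 \{\text{actions of the chords occurring in }e(H)\}\bigr)\in[0,b_1].
\]

\begin{lemma}\label{lem:basic}
The function $c$ extends to $\mathcal H$, continuously in the uniform
norm. Each positive value $c(H)$ is the action of a capped chord of $H$.
The function $c(t)=c(t\hat h)$ is Lipschitz on $[0,2\pi]$, and
\[
 c(0)=c(2\pi)=0,\qquad c(t)=mt+O(t^2)\quad\text{as }t\to0.
\]
\end{lemma}

\begin{proof}
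Let $H,H'\in\mathcal H$ be nondegenerate, with
$\varepsilon=\|H-H'\|_\infty\leq\varepsilon_0$. By (F1), the cycles
$e(H)$ and $e(H')$ have homologous images in $CF^I(H-\varepsilon)$.
This complex has no generators of degree $n+1$, so the images are equal.
Measure their actions using $H$. The first image retains every chord of
$e(H)$ of positive action. The second has action at most
$c(H')+\varepsilon$. Thus $c(H)\leq c(H')+\varepsilon$, and by symmetry
$|c(H)-c(H')|\leq\varepsilon$.

This shows that $c$ is independent of the almost complex structure, and
gives the extension and the Lipschitz bound. The assertion about positive
values follows by taking limits of chords.

Let nondegenerate Hamiltonians converge smoothly to $0$ or to
$2\pi\hat h$. Their time-one maps converge to the identity near $L$.
Since $L$ is embedded, the two ends of each chord become close in $L$,
and $\Lambda_1$ becomes close to $T_xL$. So each $\alpha_j$ approaches
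$\{0,\pi\}$. By \eqref{eq:angle-action}, the actions approach $\pi\Z$.
As $0\leq c\leq b_1<\pi$, we obtain $c(0)=c(2\pi)=0$.

For small $t$, the Lagrangian $g_tL$ is the graph of $dF_t$ in the
Weinstein neighborhood, where $F_0=0$ and
$\partial_tF_t(x)=h(dF_t(x))$. Thus
\begin{equation}\label{eq:Ft}
 F_t=t\,h|_L+O(t^2)\quad\text{in }C^2(L).
\end{equation}
Let $f_s$ be a path of small functions from $0$ to $F_t$, and let $H_s$
agree with the pullback of $\partial_sf_s$ on the graph of $df_s$. Then
$\phi_H^s(L)$ is that graph. By the Hamilton--Jacobi formula, the actions
of $H$ are, modulo $\pi$, critical values of $F_t$.

Both $t\hat h$, with $f_s=F_{st}$, and $\tilde F_t$, with $f_s=sF_t$,
are of this form. We join them by interpolating linearly from $t\hat h$
to $\partial_s\tilde F_{st}$, and then to $\tilde F_t$. All these
Hamiltonians are of the stated form and are $O(t)$ in $C^2$. Along this
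path $c$ is continuous and, by Sard's theorem, takes values in a fixed
null set. Hence $c(t)=c(\tilde F_t)$.

The fundamental cycle of a Morse function is the sum of its local maxima.
Approximating $F_t$ by Morse functions and using (F2), we find
$c(t)=\max(0,\max F_t)=mt+O(t^2)$.
\end{proof}

The next proposition takes the place of the first and second derivative
tests at a two-point maximum.

\begin{proposition}\label{prop:touch}
Let $t_0\in(0,2\pi)$ with $c(t_0)>0$. Let $\psi$ be a $C^2$ function
such that $\psi\geq c$ near $t_0$ and $\psi(t_0)=c(t_0)$. Then there are
a point $x\in L\cap g_{t_0}L$, an orthonormal basis $e_j$ of $T_xL$, and
angles $\alpha_j\geq0$ such that the vectors $e^{-i\alpha_j}e_j$ span
$T_x(g_{t_0}L)$ and
\begin{equation}\label{eq:touch}
 \sum_j\alpha_j=c(t_0),\qquad \psi'(t_0)=h(x),\qquad
 \psi''(t_0)\geq-\frac12\sum_j|K_j|^2\tan\frac{\alpha_j}2.
\end{equation}
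Here $K(x)=\sum K_je_j$ with $K_j\in\C$.
\end{proposition}

\begin{proof}
After adding $(t-t_0)^4$ to $\psi$, we may assume that $c-\psi$ has a
strict local maximum at $t_0$. On a compact interval around $t_0$,
approximate the family $t\hat h$ smoothly by a generic family $H^t$.
Generic means that $H^t$ is nondegenerate except at finitely many times.
At each of these, exactly one chord is not transverse. It is a birth or
a death, and its action differs modulo $\pi$ from those of all other
chords.

Such families are dense. Locally, chords and their actions are the
critical points and values of a one-parameter family of functions.
Perturbations of $H^t$ realize all small local perturbations of these
functions, including additive constants, so the usual transversality
argument \cite{Cerf} applies.

Put $\bar c(t)=c(H^t)$. By Lemma~\ref{lem:basic}, $\bar c-\psi$ has a
local maximum at a time $t_1$ close to $t_0$, and $\ell=\bar c(t_1)>0$.
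We claim that near $t_1$ the function $\bar c$ is the maximum of the
actions of finitely many smooth families of transverse chords of
index $n$.

First, every chord of $H^{t_1}$ of action $\ell$ is transverse. Otherwise
the birth or death would be the only chord of that action. On one side of
$t_1$ there would then be no action near $\ell$, contrary to
Lemma~\ref{lem:basic}. Thus the capped chords of action $\ell$ extend to
smooth families $\gamma_1(t),\dots,\gamma_r(t)$, with actions $\A_i(t)$.
These account for all actions near $\ell$. For $t\neq t_1$ near $t_1$,
let $S(t)$ be the set of $i$ such that $\gamma_i(t)$ occurs in $e(H^t)$.
We use almost complex structures that converge as $t\to t_1$. Then
\[
 \bar c(t)=\max_{i\in S(t)}\A_i(t).
\]

It remains to show that $S(t)$ is constant. Take $t,t'\neq t_1$ close to
$t_1$, let $i\in S(t')$, and put $\varepsilon=\|H^t-H^{t'}\|_\infty$.
Continue from $H^t$ to $H^{t'}-\varepsilon$ along the linear homotopy.
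As in Lemma~\ref{lem:basic}, the image of $e(H^t)$ contains
$\gamma_i(t')$. So some continuation strip runs from a chord of $e(H^t)$
to $\gamma_i(t')$. Its energy is at most
\[
 \bar c(t)-\A_i(t')+\varepsilon,
\]
which tends to zero as $t,t'\to t_1$. The Floer equations converge to a
translation-invariant equation for $H^{t_1}$. By Gromov--Floer
compactness, every cross-section of the strip is therefore uniformly
close to a chord of $H^{t_1}$. There are finitely many such chords, so
the whole strip stays near $\gamma_i(t_1)$. Hence it starts at
$\gamma_i(t)$, and $i\in S(t)$. Exchanging $t$ and $t'$ proves the claim.

For $i\in S(t)$, the function $\A_i-\psi$ now has a local maximum at
$t_1$. Thus $\psi'=\A_i'$ and $\psi''\geq\A_i''$ there. Apply
Lemmas~\ref{lem:angle} and~\ref{lem:variation} to $\gamma_i$, which has
index $n$, and let the perturbation tend to zero. Then $t_1\to t_0$ and
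$E\to0$. Near the chords, $G_t\to h$ smoothly in all variables. The sum
of the angles tends to $c(t_0)<\pi$, so the tangents remain bounded.
A subsequence of the points, bases and angles converges, and the limit
satisfies \eqref{eq:touch}.
\end{proof}

\begin{proposition}\label{prop:exact}
In cases \textup{(A)} and \textup{(B)},
\begin{equation}\label{eq:sine}
 \sin\frac{c(t)}2=m\sin\frac t2\qquad(0\leq t\leq2\pi).
\end{equation}
If $m>0$, then $X=\Sp^2\times Y$ and $h$ is a height function.
In that case there are a maximum point $x$ of $h|_L$ and an
$(n-1)$-plane $W\subset T_xL\cap TY$ contained in the kernel of
$\Hess_Lh$ at $x$.
\end{proposition}

\begin{proof}
For $\psi$ as in Proposition~\ref{prop:touch}, we have
$0\leq\alpha_j\leq\psi(t_0)<\pi$. Lemma~\ref{lem:gradient} therefore
gives, at $t_0$,
\begin{equation}\label{eq:chain}
 \psi''\geq-\frac12\sum_j|K_j|^2\tan\frac{\alpha_j}2
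 \geq-\frac12|K|^2\tan\frac\psi2
 \geq-\frac12\bigl(1-\psi'^2\bigr)\tan\frac\psi2.
\end{equation}
For $\eta=\sin(\psi/2)$, this implies
\[
 \eta''=\tfrac12\psi''\cos\tfrac\psi2-\tfrac14\psi'^2\sin\tfrac\psi2
 \geq-\tfrac14\eta.
\]
Thus every $C^2$ function $\eta$ that touches $y=\sin(c/2)$ from above at
a point where $y>0$ satisfies $\eta''+\eta/4\geq0$ there. The same holds
at an interior zero of $y$, because $\eta$ then has a local minimum.

Set $\sigma=-\cot(t/2)$ and $z=y/\sin(t/2)$. We have
\[
 \frac{d^2}{d\sigma^2}\left(\frac{\eta}{\sin(t/2)}\right)
 =4\sin^3\frac t2\,\Bigl(\eta''+\frac\eta4\Bigr).
\]
So every $C^2$ function touching $z$ from above has nonnegative second
derivative in $\sigma$ at the point of contact. Hence $z$ is a convex
function of $\sigma\in\R$. It is bounded, since $y$ is Lipschitz and
vanishes at $0$ and $2\pi$. It is therefore constant, and letting
$t\to0$ shows that its value is $m$. This proves \eqref{eq:sine}.

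Suppose that $m>0$. By \eqref{eq:sine}, $c$ is smooth and positive on
$(0,2\pi)$, with
\[
 c''=-\tfrac12(1-c'^2)\tan\tfrac c2,\qquad |c'|\leq m<1.
\]
Take $\psi=c$ at any $t\in(0,2\pi)$, and let $x_t$ be the resulting
point. Equality holds throughout \eqref{eq:chain}. The last equality
gives $|K|^2=1-h^2>0$ at $x_t$, so $X$ splits by
Lemma~\ref{lem:gradient}.

The middle equality gives $\alpha_j=c(t)$ whenever $K_j\neq0$. As the
angles sum to $c(t)$, this happens for exactly one $j$, and
$\alpha_j=K_j=0$ for the others. These other $e_j$ span an $(n-1)$-plane
$W_t$ tangent to both $L$ and $g_tL$. It is orthogonal to $K$ and $JK$,
hence tangent to $Y$. For small $t$, it lies in the kernel of
$\Hess F_t$ at $x_t$. Let $t\to0$ along a subsequence. Since
$h(x_t)=c'(t)\to m$, the last assertion follows from \eqref{eq:Ft}.
\end{proof}

\begin{remark}[The model and the sharp constant]\label{rem:sharp}
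A great circle of maximal height $m$ meets its rotation by $t$ at the
angle $c$ determined by \eqref{eq:sine}. Thus \eqref{eq:chain} is an
equality for great circles.

The constant $1/2$ is attained by the Klein bottle of \cite{CU}. With
$\Sp^2\subset\C\times\R$, this surface is the image of
\[
 (s,r)\longmapsto
 \left(\Bigl(\sqrt{1-\tfrac14\sin^2s}\;e^{-2ir},\ \tfrac12\sin s\Bigr),\
 \bigl(\cos s\;e^{ir},\ \sin s\bigr)\right).
\]
The map is an immersion of $(\R/2\pi\Z)^2$ and identifies only the pairs
$(s,r)$ and $(\pi-s,r+\pi)$. In the open orbit, its image satisfies
$p_2=2p_1$ and $dq_1=-2\,dq_2$. Hence it is Lagrangian, $\theta$ is
locally constant, and $\sum p_j\,dq_j=0$. This is the minimality
equation \eqref{eq:theta}.

Its projection to the first sphere is the band $|h|\leq1/2$, which is not
a great circle. Taking products with equators shows that $h<1/2$ cannot
be weakened to $h\leq1/2$ in Theorem~\ref{thm:main}, for any $n\geq2$.
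\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

Proposition~\ref{prop:exact} gives information at a single point of $L$.
We obtain the splitting by varying the axis of rotation. For
$L\subset\Sp^2\times Y$, let $\Pi:L\to\Sp^2$ be the projection. For
$v\in\Sp^2$, put $h_v=\ip{\Pi}{v}$ and $m(v)=\max_Lh_v$.

\begin{lemma}\label{lem:circle}
Let $L\subset\Sp^2\times Y$ be a minimal Lagrangian. Suppose that, for
each $v$ in a nonempty open subset of $\Sp^2$, we have $0<m(v)<1$, and
there are a maximum point $x$ of $h_v$ and an $(n-1)$-plane
$W\subset T_xL\cap TY$ in the kernel of $\Hess_Lh_v$. Then $\Pi(L)$ lies
in a great circle.
\end{lemma}

\begin{proof}
The triples $(v,x,W)$ with these properties form a subanalytic subset of
a compact analytic manifold. By definable choice and cell decomposition
\cite{DM}, we can choose $x=x(v)$ smoothly on some smaller connected open
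set $B$.

Fix $v\in B$, write $o=\Pi(x)$ and $m=m(v)$, and define a unit vector
$\nu\perp o$ by
\begin{equation}\label{eq:nu}
 v=m\,o+\sqrt{1-m^2}\,\nu.
\end{equation}
Since $W$ is Lagrangian in $TY$, we have $T_xL=\R e\oplus W$ for a unit
vector $e\in T_o\Sp^2$. As $x$ is a critical point of $h_v$, the vectors
$o,e,\nu$ are orthonormal.

Let $e^\flat$ be the covector dual to $e$. Differentiating $|\Pi|^2=1$
twice gives $\Hess_Lh_o=-e^\flat\otimes e^\flat$ at $x$. The form
$\Hess_Lh_v$ has $W$ in its kernel and has trace $-m$ by
\eqref{eq:trace}, so it equals $-m\,e^\flat\otimes e^\flat$. By
\eqref{eq:nu}, at $x(v)$ we obtain
\[
 \ip{\Pi}{\nu}=0,\qquad \ip{d\Pi}{\nu}=0,\qquad
 \ip{\Hess_L\Pi}{\nu}=0.
\]
Differentiate the first identity in $v$ and use the second. Then
differentiate the second and use the third. This gives
$\ip{o}{d\nu}=\ip{e}{d\nu}=0$. Since $|\nu|=1$, the vector $\nu$ is
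constant on $B$. In particular, $m(v)^2=1-\ip{v}{\nu}^2$ on $B$.

Fix $v_0\in B$, with associated data $x_0,o_0,m_0$. A point of $\Pi(L)$
near $o_0$ has the form $\cos\beta\,o+\sin\beta\,\nu$, where $o\perp\nu$
is near $o_0$ and $\beta$ is small. The vector
$v=m_0o+\sqrt{1-m_0^2}\,\nu$ lies in $B$ and has $m(v)=m_0$. Therefore
\[
 m_0\cos\beta+\sqrt{1-m_0^2}\,\sin\beta\leq m_0,
\]
which forces $\beta\leq0$. Thus $h_\nu\leq0$ near $x_0$, with equality at
$x_0$, and $\Delta_Lh_\nu=-h_\nu\geq0$ there. By the strong maximum
principle, $h_\nu$ vanishes near $x_0$. By analyticity, it vanishes
on $L$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
In cases \textup{(A)} and \textup{(B)}, one of the two conclusions of
Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
If $m=0$, then $h=0$ on $L$, because it has mean zero there. A Lagrangian
in a level set of a Hamiltonian is invariant under its flow. This gives
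conclusion (1).

If $m>0$, Proposition~\ref{prop:exact} gives $X=\Sp^2\times Y$ and
$h=h_{v_0}$ for some $v_0$. Each of (A) and (B), and the inequality
$m>0$, is preserved when $L$ is moved by a small rotation of $\Sp^2$.
Applying Proposition~\ref{prop:exact} to the rotated Lagrangians verifies
the hypothesis of Lemma~\ref{lem:circle} for all $v$ near $v_0$.

Hence $h_\nu=0$ on $L$ for some $\nu$, and $L$ is invariant under rotation
about $\nu$. It follows that $L$ is the product of the great circle
$\nu^\perp\cap\Sp^2$ and a submanifold of $Y$. This submanifold is
embedded, minimal and Lagrangian, since $L$ is.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:split} and~\ref{thm:main}]
Theorem~\ref{thm:main} is case (A) of Proposition~\ref{prop:dichotomy}.
For Theorem~\ref{thm:split}, rotate $\Sp^2$ about the center $v$ of the
omitted cap. This action is short, and $h_v<\cos(\pi/3)=1/2$ on $L$.
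Either conclusion of Theorem~\ref{thm:main} gives the splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The polytope $P$ is defined by the inequalities $\ip{p}{\xi}\geq-1$,
where $\xi$ runs through its primitive inward facet normals. Since
$P=-P$, each function $\ip{p}{\xi}$ generates a short circle action.

If $p(L)\subset\frac12\operatorname{int}P$, then (A) holds for each of
these actions. If $L$ is almost calibrated, then (B) holds. If $L$ is a
graph, its tangent planes are transverse to the planes $dq=0$, so
$\theta$ has a real lift. By \eqref{eq:theta}, $L$ is the graph of
$d\theta$ over $T^n$, and $|\partial_\xi\theta|=|\ip{p}{\xi}|<1$. Two
points of one circle orbit are related by some $g_t$ with $|t|\leq\pi$,
so (B) holds again.

Apply Proposition~\ref{prop:dichotomy} to each $\xi$. If $\ip{p}{\xi}$
does not vanish identically on $L$, it is a height function on an $\Sp^2$
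factor, and $L$ splits off a great circle of that factor other than the
equator. Distinct pairs $\pm\xi$ of this kind belong to distinct factors,
because the actions commute.

For the same reason, every component of $p$ is the sum of multiples of
these height functions and a function on the complementary factor. If the
component vanishes on $L$, those multiples are zero. Thus rotating each
of the great circles to its equator makes $p$ vanish identically on $L$.
The rotated Lagrangian lies in $T_0$ and hence equals $T_0$.
\end{proof}

\begin{corollary}\label{cor:CP}
Let $L\subset\CP^{2k-1}$ be an embedded minimal Lagrangian. Suppose that
the unit representatives of its points satisfy
\[
 |z_{2j-1}|^2+|z_{2j}|^2=\frac1k,\qquad |z_{2j-1}|^2<3|z_{2j}|^2
 \qquad(1\leq j\leq k).
\]
Then $L$ is congruent to the Clifford torus.
\end{corollary}

\begin{proof}
The equations define a level set of the moment map of the $(k-1)$-torus
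that multiplies each pair of coordinates by a unit scalar. So $L$ is
invariant under this torus. On the level set the action is free, its
orbits have constant volume, and the quotient is homothetic to
$(\Sp^2)^k$. Hence $L$ descends to an embedded minimal Lagrangian there.

The inequalities say that the height on each factor is less than $1/2$.
By Theorem~\ref{thm:split}, the quotient of $L$ is a product of great
circles. Its preimage is carried to the Clifford torus by an element of
$\mathrm{U}(2)^k$.
\end{proof}

\end{document}
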